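\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\AND}{\qquad\text{and}\qquad}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Polynomial convolutions and (finite) Voiculescu equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the link, discovered by Marcus, between polynomial convolutions and free probability.
The main tool is a differential equation that can be written down for an arbitrary polynomial of degree $d$.
Dividing it by the polynomial produces the equation that defines Voiculescu's R-transform (or S-transform), with a correction that is polynomial in $1/d$.
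Both finite free convolutions then converge to their free counterparts by the same comparison of coefficients, which uses no partitions, no estimates and no information about the location of roots.
We also prove the linearization and convergence properties of Marcus's integral transforms directly.
\end{abstract}

\section{Introduction}

Finite free probability rests on the observation that two classical operations on polynomials of degree $d$ behave like Voiculescu's free convolutions, and turn into them as $d\to\infty$.
This link is the main result of Marcus's paper \cite[Section~4]{marcus}, and it has since been proved by both combinatorial and analytic methods.
Our goal is to show that it can be read off from the product rule for derivatives.

\subsection{Convolutions}

Throughout, $d$ is a positive integer and $h=1/d$.
Measures are compactly supported probability measures on $\mathbb{R}$.
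In multiplicative statements they are also assumed, unless we say otherwise, to be supported on $[0,\infty)$ and different from $\delta_0$.

\subsubsection{Free convolutions}

If $\mu$ has moments $m_k=m_k(\mu)$, set
\begin{equation}\label{eq:GM}
G(x)=\int\frac{\dd\mu(t)}{x-t}=\sum_{k\ge0}m_kx^{-k-1}
\AND
M(x)=xG(x)-1=\sum_{k\ge1}m_kx^{-k}.
\end{equation}
The R- and S-transforms are the power series $R_\mu(s)=G^{-1}(s)-1/s$ and $S_\mu(s)=\frac{s}{1+s}M^{-1}(s)$.
(As in \cite{marcus}, this $S$ is the reciprocal of the usual one.)
Substituting $s=G$ and $s=M$ puts the definitions in the form
\begin{equation}\label{eq:voic}
M=G\cdot R_\mu(G)\AND M=G\cdot S_\mu(M).
\end{equation}
The free convolutions are characterized by $R_{\mu\boxplus\nu}=R_\mu+R_\nu$ and $S_{\mu\boxtimes\nu}=S_\mu S_\nu$ \cite{VDN}.

\subsubsection{Finite convolutions and transforms}

We write a monic polynomial of degree $d$ as
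\[
p(x)=\sum_{k=0}^d(-1)^k\binom dk t_k(p)\,x^{d-k},
\]
and let $m_k(p)$ be the average of the $k$th powers of its roots.
The convolutions of \cite{MSS} are given by
\begin{equation}\label{eq:conv}
t_k(p\boxplus_dq)=\sum_{i=0}^k\binom ki t_i(p)t_{k-i}(q)
\AND
t_k(p\boxtimes_dq)=t_k(p)t_k(q).
\end{equation}

Marcus's transforms come from an integral.
Let $\rho$ be the largest point in the support of $\mu$, and for $s>0$ put
\[
Z_\mu(s)=\int_a^\infty e^{d(U(x)-sx)}\dd x,
\quad\text{where}\quad
\begin{cases}
a=\rho,\ \ U(x)=\int\ln(x-t)\dd\mu(t)&\text{(additive)},\\
a=\ln\rho,\ \ U(x)=\int\ln(1-te^{-x})\dd\mu(t)&\text{(multiplicative)}.
\end{cases}
\]
This is the $d$th power of the $L^d$ norm used in \cite{marcus}.
Let $\Phi_\mu$ be $Z_\mu/Z_{\delta_0}$ in the additive case and $Z_\mu/Z_{\delta_1}$ in the multiplicative case.
The finite K- and R-transforms (additive) and N- and S-transforms (multiplicative) are defined by
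\[
K^d_\mu=-h\frac{Z_\mu'}{Z_\mu},\qquad
R^d_\mu=-h\frac{\Phi_\mu'}{\Phi_\mu},\qquad
\ln N^d_\mu=-h\frac{Z_\mu'}{Z_\mu},\qquad
\ln S^d_\mu=-h\frac{\Phi_\mu'}{\Phi_\mu}.
\]
A real rooted polynomial in a subscript stands for its root distribution.
In that case we will see that these functions continue meromorphically in $s$.

\subsection{Previous Work}

Marcus treated linearization at a fixed degree, and convergence of the transforms for a fixed measure.
These two statements concern different values of $s$, so convergence of the convolutions does not follow from them directly (see the remark after Theorem~1.4 in \cite{AGP}).

Arizmendi and Perales \cite{AP} proved additive convergence by finding the leading terms of a moment--cumulant formula on the partition lattice.
Arizmendi, Garza-Vargas and Perales \cite{AGP} proved multiplicative convergence by reducing sums over pairs of partitions to noncrossing partitions and their Kreweras complements.
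Jalowy, Kabluchko and Marynych \cite{JKM} obtained both from large deviation estimates for the coefficients of real rooted polynomials.
Most recently, Arizmendi and Fujie \cite{AF} gave an analytic proof of the additive case.
It combines a quantitative Laplace method with two opposite inequalities for R-transforms, one of which is \cite[Theorem~1.12]{MSS}.

Several of our ingredients are borrowed.
Writing $\boxplus_d$ through the derivative is due to \cite{MSS,marcus}, and writing $\boxtimes_d$ through the Euler operator to Mirabelli \cite{mirabelli}.
The two are placed in one algebraic framework in \cite{MMPW}, where asymptotics are not pursued.
The ratios $t_k/t_{k+1}$ were introduced as a finite S-transform in \cite{AFPU}.
Our additive equation is the known differential equation of an Appell polynomial \cite{HR}, and our multiplicative one has the shape of the hypergeometric equation.
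Dividing a differential equation by its polynomial solution in order to find a limiting Cauchy transform is a standard device for special families of polynomials; see, for example, \cite{BR}.
What we add is the observation that \emph{every} sequence of polynomials with convergent moments (and nonzero limiting mean, in the multiplicative case) satisfies such equations, to any fixed order and with convergent coefficients.

\subsection{New Results}

Our contribution is a simpler proof of the following theorem.
Part~1 is the link between the convolutions, and Parts~2 and~3 are Lemmas~4.5, 4.10, 4.6 and~4.11 of \cite{marcus}.

\begin{theorem}\label{thm:main}
Let $\mu$ and $\nu$ be measures as above.
\begin{enumerate}
\item Let $p_d,q_d$ be monic polynomials of degree $d$ with $m_j(p_d)\to m_j(\mu)$ and $m_j(q_d)\to m_j(\nu)$ for all $j$. Then, for all $j$,
\[
m_j(p_d\boxplus_dq_d)\to m_j(\mu\boxplus\nu)
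\AND
m_j(p_d\boxtimes_dq_d)\to m_j(\mu\boxtimes\nu).
\]
\item Let $p,q,r$ be monic and real rooted of degree $d$. Then $r=p\boxplus_dq$ if and only if $R^d_r\equiv R^d_p+R^d_q \pmod{s^d}$.
If all of the roots are positive, then $r=p\boxtimes_dq$ if and only if the multiplicative transforms satisfy $\Phi_r=\Phi_p\Phi_q$ at $s=-k/d$ for $0\le k\le d$.
\item For every $s>0$, we have $K^d_\mu(s)\to G^{-1}(s)$ and $N^d_\mu(s)\to M^{-1}(s)$.
Here the inverses are those of the decreasing functions $G,M$ on $(\rho,\infty)$, and are given the value $\rho$ when $s$ is above their range.
Consequently $R^d_\mu(s)\to G^{-1}(s)-1/s$ and $S^d_\mu(s)\to\frac{s}{1+s}M^{-1}(s)$.
\end{enumerate}
\end{theorem}

The multiplicative half of Part~2 is printed in \cite{marcus} with $S^d$ in place of $\Phi$.
That version is false (Remark~\ref{rem:false}), and the version above is the one that the argument in \cite{marcus} actually works with.

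Part~1 gives weak convergence of root distributions in the usual way.
For real roots in a fixed bounded interval, weak convergence implies its hypothesis.
The convolutions are real rooted, provided in the multiplicative case that the roots are nonnegative \cite{MSS}.
Finally, convergence of moments to those of a compactly supported measure implies weak convergence.

\subsection{Organization}

Section~\ref{sec:prelims} sets up notation.
Section~\ref{sec:equation} introduces the differential equation and proves Part~1.
Section~\ref{sec:transforms} proves Parts~2 and~3, and is independent of Section~\ref{sec:equation}.
We close with some remarks on scope.

\section{Preliminaries}\label{sec:prelims}

Let $D=\mathrm{d}/\mathrm{d}x$.
We will use the two operators
\[
\partial=hD\AND\theta=hxD-1,
\]
and the fact that $\theta x^{d-k}=-kh\,x^{d-k}$.
For a monic polynomial $p$ of degree $d$, let
\[
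P_p(s)=\sum_{k=0}^d t_k(p)\frac{(-ds)^k}{k!},
\qquad\text{so that}\qquad
p=P_p(\partial)\,x^d.
\]
The first formula in \eqref{eq:conv} says that $P_{p\boxplus_dq}\equiv P_pP_q\pmod{s^{d+1}}$.
A power series with constant term $1$ is determined modulo $s^{d+1}$ by its logarithmic derivative modulo $s^d$, and conversely.
So for monic $r$ of degree $d$,
\begin{equation}\label{eq:logder}
r=p\boxplus_dq
\iff
\frac{P_r'}{P_r}\equiv\frac{P_p'}{P_p}+\frac{P_q'}{P_q}\pmod{s^d}.
\end{equation}

The following dictionary lets us handle both convolutions at once.
\[
\begin{array}{l|cccccc}
 & * & \diamond & F_\mu & X & Y & V\\ \hline
\text{additive} & \boxplus & + & R_\mu & \partial & G & D\\
\text{multiplicative} & \boxtimes & \times & S_\mu & \theta & M & xD
\end{array}
\]
In this notation, $M=G\cdot F_\mu(Y)$ and $F_{\mu*\nu}=F_\mu\diamond F_\nu$.

\section{The finite Voiculescu equation}\label{sec:equation}

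If $G$ and $M$ are formed from the moments of $p$, then
\[
\frac{\partial p}{p}=G\AND\frac{\theta p}{p}=M.
\]
This suggests replacing $G$ by $\partial$ and $M$ by $\theta$ in \eqref{eq:voic}, which gives $\theta p=\partial R(\partial)p$ and $\theta p=\partial S(\theta)p$.
We will only ask for these equations to hold in their top coefficients.

\begin{definition}
Let $p$ be monic of degree $d$ and let $1\le n\le d$.
A polynomial $f(s)$ \emph{fits $p$ to order $n$} if
\[
\deg\big(\theta p-\partial f(X)\,p\big)<d-n .
\]
\end{definition}

We read this condition in two ways: first through the coefficients of $p$, and then through its moments.

\subsection{Relation to polynomial convolutions}

\begin{lemma}\label{lem:fit}
If $f$ fits $p$ and $g$ fits $q$ to order $n$, then $f\diamond g$ fits $p*_dq$ to order $n$.
\end{lemma}
\begin{proof}
In the additive case, write $P=P_p$.
Since $\partial^kx^d$ is a multiple of $x^{d-k}$, we have $\theta p=-h\,\partial P'(\partial)x^d$.
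Since $\partial x^d=x^{d-1}$, this gives
\[
\theta p-\partial f(\partial)p=-(hP'+fP)(\partial)\,x^{d-1}.
\]
For $k<d$, the polynomial $\partial^kx^{d-1}$ is a nonzero multiple of $x^{d-1-k}$.
So $f$ fits $p$ exactly when $f\equiv-hP'/P\pmod{s^n}$, and the claim follows from \eqref{eq:logder}.

In the multiplicative case, applying the operators to each monomial gives
\[
\theta p-\partial f(\theta)p=\sum_{k=0}^{d-1}(-1)^k\binom{d-1}{k}\big(t_{k+1}(p)-f(-kh)\,t_k(p)\big)x^{d-1-k}.
\]
So $f$ fits $p$ exactly when $t_{k+1}(p)=f(-kh)\,t_k(p)$ for $0\le k<n$.
Multiplying these relations for $p$ and $q$ proves the claim, by \eqref{eq:conv}.
\end{proof}

\subsection{Relation to Voiculescu}

\begin{lemma}\label{lem:system}
In each case there are polynomials $E_{jk}$ $(j\ge1,\ k\ge0)$, independent of $d$, such that for every polynomial $f=\sum_kf_ks^k$ the system
\begin{equation}\label{eq:system}
m_j=\sum_kf_k\,E_{jk}(h;m_1,\dots,m_{j-1}),\qquad 1\le j\le n,
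\end{equation}
has the following properties.
\begin{enumerate}
\item With $h=1/d$ and $m_j=m_j(p)$, it holds if and only if $f$ fits $p$ to order $n$.
\item With $h=0$ and $m_j=m_j(\mu)$, it holds if and only if $f\equiv F_\mu\pmod{s^n}$.
Moreover, the matrix $(E_{jk})_{1\le j\le n,\,0\le k<n}$ is then invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Regard $h$ and the $m_i$ in \eqref{eq:GM} as indeterminates, and let $E_{jk}$ be the coefficient of $x^{-j}$ in
\[
(G+hD)(Y+hV)^k\,1=x^{-1}(1+M+hxD)(Y+hV)^k\,1 .
\]
No operator on the right raises powers of $x$, and each occurrence of $m_i$ lowers the power by at least $i$.
Because of the factor $x^{-1}$, only negative powers occur, and $E_{jk}$ is a polynomial in $h,m_1,\dots,m_{j-1}$.
The system \eqref{eq:system} is then the statement
\begin{equation}\label{eq:key}
M-(G+hD)\,f(Y+hV)\,1=O(x^{-n-1}).
\end{equation}

Take $h=1/d$ and the moments of $p$.
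For any power series $u$ in $1/x$, the product rule gives
\[
\partial(pu)=p\cdot(G+hD)u\AND\theta(pu)=p\cdot(M+hxD)u .
\]
Hence the left side of \eqref{eq:key} is $(\theta p-\partial f(X)p)/p$, which proves the first property.

Now take $h=0$ and the moments of $\mu$.
By \eqref{eq:voic}, the left side of \eqref{eq:key} is $G\cdot(F_\mu-f)(Y)$.
The leading term of $GY^k$ is $x^{-k-1}$ in the additive case and $m_1^kx^{-k-1}$ in the multiplicative case, where $m_1>0$.
So \eqref{eq:key} holds exactly when $s^n$ divides $F_\mu-f$, and the matrix is triangular with nonzero diagonal.
\end{proof}

\begin{example}
In the additive case with $f(s)=s$, the equation $\theta p=\partial^2p$ is Hermite's equation.
Dividing by $p$ gives $M=G^2+hG'$, which at $h=0$ is the equation of the semicircle law.
\end{example}

\subsection{Passing to the limit}

We now use \eqref{eq:system} twice: as a linear system for $f$, and then as a recursion for the moments.

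\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 1]
Fix $n$, and consider \eqref{eq:system} for $p_d$ as $n$ linear equations in the unknowns $f_0,\dots,f_{n-1}$.
As $d\to\infty$, its entries converge to those of the invertible system for $\mu$ at $h=0$.
So for large $d$ there is a unique polynomial $f^{(d)}$ of degree less than $n$ that fits $p_d$ to order $n$, and its coefficients converge to the first $n$ coefficients of $F_\mu$.
Define $g^{(d)}$ from $q_d$ in the same way.

By Lemma~\ref{lem:fit}, $f^{(d)}\diamond g^{(d)}$ fits $r_d=p_d*_dq_d$ to order $n$.
It has degree less than $2n$, and it converges to a polynomial $f\equiv F_\mu\diamond F_\nu=F_{\mu*\nu}\pmod{s^n}$.
Thus the moments of $r_d$ satisfy \eqref{eq:system} with the data $(1/d,\,f^{(d)}\diamond g^{(d)})$, while the moments of $\mu*\nu$ satisfy it with the limiting data $(0,f)$.
The right side of the $j$th equation is a fixed polynomial in the data and the first $j-1$ moments.
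Induction on $j$ therefore gives $m_j(r_d)\to m_j(\mu*\nu)$ for $j\le n$, and $n$ was arbitrary.
\end{proof}

\begin{remark}
By the descriptions of $f$ in the proof of Lemma~\ref{lem:fit}, the first paragraph above also shows that the finite free cumulants (the coefficients of $-hP'/P$) converge to the free cumulants.
Likewise, the polynomial interpolating the ratios $t_{k+1}/t_k$ at the points $-k/d$, $0\le k<n$, converges to the Taylor polynomial of $S_\mu$.
\end{remark}

\begin{remark}
The multiplicative half of Part~1 remains true when $\mu$ is any compactly supported measure on $\mathbb{R}$ and $\nu$ is any such measure on $[0,\infty)$.
Indeed, by \eqref{eq:conv} and Newton's identities, $m_j\big(p_d(x-b)\boxtimes_dq_d(x-c)\big)$ is a polynomial of degree at most $j$ in each of $b$ and $c$.
So is the $j$th moment of $(A+b)(B+c)$, where $A,B$ are free with distributions $\mu,\nu$.
By Part~1, the former converges to the latter whenever $b$ and $c$ are large.
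By Lagrange interpolation it also converges at $b=c=0$.
\end{remark}

\section{Marcus's transforms}\label{sec:transforms}

\subsection{Relation to polynomial convolutions}

As in \cite{marcus,AF}, we evaluate the integrals term by term.
The point is that the endpoint $a$ affects only the part of $Z$ that is entire in $s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 2]
In the additive case $e^{dU}=p$, so
\[
Z_p(s)=\int_0^\infty e^{-dsx}p(x)\dd x-\int_0^\rho e^{-dsx}p(x)\dd x
=\frac{d!}{(ds)^{d+1}}P_p(s)+(\text{an entire function}).
\]
Since $Z_{\delta_0}=d!/(ds)^{d+1}$, we get $\Phi_p\equiv P_p\pmod{s^{d+1}}$.
Hence $R^d_p\equiv-hP_p'/P_p\pmod{s^d}$, and the claim is \eqref{eq:logder}.

In the multiplicative case $e^{dU(x)}=e^{-dx}p(e^x)$, so
\begin{equation}\label{eq:poles}
Z_p(s)=\sum_{k=0}^d(-1)^k\binom dk t_k(p)\,\frac{\rho^{-(ds+k)}}{ds+k}.
\end{equation}
The residue at $s=-k/d$ is $h(-1)^k\binom dk t_k(p)$.
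For $Z_{\delta_1}$ the same formula holds with every $t_k$ equal to $1$.
Hence $\Phi_p(-k/d)=t_k(p)$, and the claim is \eqref{eq:conv}.
\end{proof}

\begin{remark}\label{rem:false}
One cannot replace $\Phi$ by $S^d$ in Part~2.
Let $d=2$, and let $p$ have positive roots with mean $1$, the larger being $\rho$.
Then \eqref{eq:poles} and $p(\rho)=0$ give $\Phi_p(s)=\rho^{-2s}\big(1+2s(1-1/\rho)\big)$, so that $\ln S^d_p(0)=\ln\rho-1+1/\rho$.
If the roots of $p$ are $1\pm\frac12$, then those of $p\boxtimes_2p$ are $1\pm\frac{\sqrt7}4$, and
\[
\ln S^d_{p\boxtimes_2p}(0)=0.109\ldots\ne0.144\ldots=2\ln S^d_p(0).
\]
These polynomials are the characteristic polynomials of
$A=\left(\begin{smallmatrix}3/2&0\\0&1/2\end{smallmatrix}\right)$,
$B=\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$ and $AB$.
\end{remark}

\subsection{Relation to Voiculescu}

Following \cite{AF}, we view $-hZ'/Z$ as the mean of a probability density and integrate by parts.
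Since we do not need a rate, monotonicity is enough to finish, and it applies equally to both cases.

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part 3]
The derivative $U'(x)$ is $G(x)$ in the additive case and $M(e^x)$ in the multiplicative case.
In both, it is continuous and strictly decreasing to $0$ on $(a,\infty)$.
Let $x_0=\inf\{x>a:U'(x)<s\}$, which is $G^{-1}(s)$ or $\ln M^{-1}(s)$, respectively.
The function
\[
w(x)=e^{d(U(x)-sx)}/Z_\mu(s)
\]
is a probability density on $(a,\infty)$ with mean $-hZ_\mu'(s)/Z_\mu(s)$.
We must show that this mean tends to $x_0$.

The density decays exponentially at infinity, and it has a finite limit at $a$ because $U$ is increasing.
Since $hw'=(U'-s)w$, integration by parts gives
\[
\int_a^\infty(x-x_0)\big(s-U'(x)\big)w(x)\dd x=h-h(x_0-a)\,w(a+)\le h,
\]
and the integrand on the left is nonnegative.
Given $\varepsilon>0$, strict monotonicity provides $c>0$, independent of $d$, such that $|s-U'(x)|\ge c$ whenever $x>a$ and $|x-x_0|\ge\varepsilon$.
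Therefore
\[
\int_a^\infty|x-x_0|\,w(x)\dd x\le\varepsilon+h/c .
\]
Letting $d\to\infty$ and then $\varepsilon\to0$ proves the claims for $K^d$ and $N^d$.
The claims for $R^d_\mu=K^d_\mu-K^d_{\delta_0}$ and $S^d_\mu=N^d_\mu/N^d_{\delta_1}$ follow, since $G^{-1}(s)=1/s$ for $\delta_0$ and $M^{-1}(s)=(1+s)/s$ for $\delta_1$.
\end{proof}

\section{Conclusions}

Voiculescu's equations \eqref{eq:voic} are the case $h=0$ of \eqref{eq:key}, and polynomials of degree $d$ are the case $h=1/d$.
The earlier proofs need enumeration or asymptotic analysis to pass from one to the other.
Here the passage is the continuity of a polynomial in $h$, and the additive and multiplicative cases differ only by exchanging $f(\partial)$ for $f(\theta)$.

\subsection{Further Research}

Like \cite{marcus}, we have considered only compactly supported measures.
Our argument works with moments, so it does not replace the extensions to unbounded supports in \cite{fujie,JKM}, nor the pointwise rate in \cite{AF}.
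It would be interesting to know which of the other convolutions in \cite{MMPW} admit an equation like \eqref{eq:key}.

\end{document}
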